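# Fermi's Golden Rule as a Rigorous Limit on Equilibration Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heveling, Knipschild and Gemmer showed that the equilibration bound of García-Pintos et al. becomes inconclusive at weak coupling $\lambda$, provided that Fermi's Golden Rule holds. We remove this assumption. For a spin-1/2 coupled to any finite bath in any state, the exact flip probability, integrated over the magnetic field, never exceeds its Golden Rule value. Hence, for most fields, a spin that relaxes needs a time of order at least $\lambda^{-2}$, and the numerator of the bound is at least of order $1/\lambda$. A second inequality shows, without eigenstate thermalization, that for most fields the spin fails to thermalize if $\lambda\ll\Omega^{-1/2}$, where $\Omega$ is the density of states. Finally, at infinite temperature and under conditions on bath correlations, we prove a matching upper bound on the equilibration time.

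## I. Introduction

Whether closed quantum systems equilibrate is much better understood than how long they take [1]. General estimates grow with the Hilbert space dimension [2]. García-Pintos et al. [3] derived a bound (GPB) that need not do so. It consists of a numerator, argued to be of order one, divided by the square root of the initial curvature of the signal. For a system coupled to a bath with strength $\lambda$, this suggests equilibration within a time $1/\lambda$.

Heveling, Knipschild and Gemmer [4] noticed the conflict with Fermi's Golden Rule (FGR), which predicts $\lambda^{-2}$. If FGR holds, the numerator must diverge. They supported FGR by simulating Heisenberg baths and conjectured that the divergence comes from one parameter, called $a$. From their data and the eigenstate thermalization hypothesis (ETH) they also inferred that thermalization fails below $\lambda_{\rm crit}\sim\Omega^{-1/2}$.

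Neither FGR nor the ETH has been proved for such baths. General speed limits [5] exclude relaxation only before $1/\lambda$, the very time that the GPB suggests. The rigorous derivations of FGR known to us concern special baths, such as Gaussian ones, or control the Dyson series to all orders [6–8]. The regime below $\lambda_{\rm crit}$ has since been described by a resonance ansatz [9] and by random matrix theory [10, 11]. Recent general bounds on equilibration times [12, 13] take autocorrelations of the coupled system as their input.

Here we prove lower bounds on the relaxation time, the numerator and $\lambda_{\rm crit}$ that hold for every bath, including those of Ref. [4] at any size. The price is a small exceptional set of magnetic fields, which resonances make unavoidable.

Sect. II shows that FGR limits the speed of relaxation, and Sect. III applies this to the GPB. Sect. IV treats $\lambda_{\rm crit}$. Sect. V gives the converse upper bound, whose technical steps are in the Appendix. We conclude in Sect. VI.

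## II. Fermi's Golden Rule and arbitrary baths

Let $H=BS^z+H_{\rm bath}+\lambda H_{\rm int}$, with $\lambda>0$, $\hbar=1$ and initial state $\rho=|{\uparrow}\rangle\langle{\uparrow}|\otimes\rho_b$. The bath has finite dimension $d_b$. The operators $H_{\rm bath}$, $H_{\rm int}$ and $\rho_b$ are arbitrary but independent of $B$. After adding $B/2$, the Hamiltonian reads

$$H=\begin{pmatrix}H_\uparrow+B&\lambda W^\dagger\\ \lambda W&H_\downarrow\end{pmatrix},\tag{1}$$

where $W=\langle{\downarrow}|H_{\rm int}|{\uparrow}\rangle$ and $H_s=H_{\rm bath}+\lambda\langle s|H_{\rm int}|s\rangle$. We put $g=\|H_{\rm int}\|$ and $v^2={\rm Tr}\,\rho_bW^\dagger W$, and assume $v>0$.

In the model of Ref. [4], $H_{\rm int}=\mathbf S\cdot\mathbf L$, where $\mathbf L$ is a sum of three spins, and $\rho_b$ is rotation invariant. There $g=5/4$ and $v^2=\langle\mathbf L^2\rangle/6\ge1/8$ for every bath size.

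The flip probability is $P_B(t)=\frac12-\langle S^z(t)\rangle$, and $\bar P_B$ is its infinite time average. With $W(t)=e^{iH_\downarrow t}We^{-iH_\uparrow t}$, lowest order in the spin-flip term gives the Golden Rule expression

$$P^{\rm GR}_B(t)=\lambda^2\int_0^t\!ds\int_0^t\!du\;e^{iB(s-u)}\,{\rm Tr}\,\rho_bW(s)^\dagger W(u).\tag{2}$$

To compare the two, let $t>0$ and consider the return amplitude

$$R_B(t)=e^{iH_\uparrow t}\langle{\uparrow}|e^{-i(H-B)t}|{\uparrow}\rangle,$$

which is an operator on the bath. In $H-B$ the field appears only as $-B|{\downarrow}\rangle\langle{\downarrow}|$. Therefore $R_B$ is entire in $B$, and $\|R_B\|\le1$ for ${\rm Im}\,B\ge0$. Eliminating the spin-down component from the Schrödinger equation gives

$$R_B(t)=1-\lambda^2\int_0^t\!ds\int_0^s\!du\;e^{iB(s-u)}W(s)^\dagger W(u)R_B(u).\tag{3}$$

Let $y_B(t)$ be the same double integral, including $\lambda^2$, with $R_B(u)$ replaced by $1$. It is also bounded and analytic in the upper half-plane.

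At $z=B_0+i\eta$ with $\eta>0$, Eq. (3) gives $\|1-R_z(t)\|\le\lambda^2g^2t/\eta$. Inserting this into Eq. (3) once more yields

$$\|R_z(t)-1+y_z(t)\|\le\tfrac12(\lambda^2g^2t/\eta)^2.\tag{4}$$

For real $B$, the inequality $(1-R_B)^\dagger(1-R_B)\ge0$ implies

$$P_B=1-{\rm Tr}\,\rho_bR_B^\dagger R_B\le2-2\,{\rm Re\,Tr}\,\rho_bR_B,$$

while $P_B^{\rm GR}=2\,{\rm Re\,Tr}\,\rho_by_B$. By Poisson's formula, averaging a bounded analytic function with the weight $L(B)=(\eta/\pi)/[(B-B_0)^2+\eta^2]$ evaluates it at $z$. This device is known from Lloyd's model [14]. With Eq. (4) we obtain

$$\int dB\,L(B)P_B(t)\le\int dB\,L(B)P^{\rm GR}_B(t)+\Big(\frac{\lambda^2g^2t}{\eta}\Big)^2.\tag{5}$$

Now multiply by $\pi\eta$ and let $\eta\to\infty$. Monotone convergence and Plancherel's identity give

$$\boxed{\int dB\,P_B(t)\le\int dB\,P^{\rm GR}_B(t)\le2\pi g^2\lambda^2|t|.}\tag{6}$$

Negative times follow from $H\to-H$.

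Eqs. (5) and (6) are our first main result. They hold for all couplings and times, with no assumption on the decay of bath correlations. The first inequality in Eq. (6) is sharp: by Fatou's lemma, the ratio of the two integrals tends to one as $\lambda\to0$ at fixed $t$.

For a classical drive, Eq. (6) follows from the known relation between the energy of a pulse and its excitation profile [15]. Frequency integrals are also used in broadband sensing [16], where general coherent control leads to a limit of order $\lambda^{-3/2}$ [17]. In our setting all dynamics other than the coupling conserves $S^z$, which makes the stronger limit possible.

To extract a time scale, we use the deviation $D(t)=(P_B(t)-\bar P_B)^2$ of Refs. [3, 4] and its average $\overline D_T$ over $[0,T]$. Define the relaxation time

$$\tau_B=\inf\{T>0:\overline D_T\le D(0)/4\}.$$

If $\bar P_B\ge p>0$ and $\tau_B<T$, then the mean of $P_B$ over some interval $[0,T']$ with $T'<T$ is at least $p/2$. Hence $\int_0^TP_B(t)\,dt/t\ge p/2$. Integrating over $B$ with Eq. (6), we find

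$$\big|\{B:\bar P_B\ge p,\ \tau_B<T\}\big|\le\frac{4\pi g^2\lambda^2T}{p},\tag{7}$$

where $|\cdot|$ is Lebesgue measure. Thus no valid upper bound on equilibration times can be $o(\lambda^{-2})$ on a set of such fields of fixed measure.

## III. García-Pintos bound without Fermi's Golden Rule

We recall the GPB for $A=S^z$, so that $\|A\|=1/2$. In an eigenbasis of $H$, let

$$Q=2\sum_{E_j\ne E_k}|\rho_{jk}A_{kj}|,\qquad p_{jk}=2|\rho_{jk}A_{kj}|/Q.$$

The $p_{jk}$ form a symmetric probability distribution on the nonzero gaps $G=E_j-E_k$, with standard deviation $\sigma_G$. For $\epsilon>0$, let $\delta$ be the largest weight of an interval of length $\epsilon$, and let $a=\sigma_G\delta/\epsilon$. Ref. [3] proves

$$\overline D_T\le\frac{\pi a\|A\|^{1/2}Q^{5/2}}{T\sqrt{|\ddot P_B(0)|}}+\pi\delta Q^2.\tag{8}$$

This is informative only if the last term is below the initial deviation $D(0)=\bar P_B^2$.

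**Claim.** *For any $p,\mu>0$ there is a set $\mathcal E$ of fields with $|\mathcal E|\le\mu$ and the following property. If $B\notin\mathcal E$ and $\bar P_B\ge p$, then every $\epsilon$ with $\pi\delta Q^2\le\bar P_B^2$ gives*

$$\boxed{aQ^{3/2}\ge\frac{\mu vp^2}{4\pi^2g^2\lambda},\qquad \pi a\|A\|^{1/2}Q^{5/2}\ge\frac{\mu vp^3}{9g^2\lambda}.}\tag{9}$$

For the proof, we start from

$$\bar P_B-P_B(t)=\sum_{E_j\ne E_k}\rho_{jk}A_{kj}e^{-iGt}.$$

At $t=0$ this gives $Q\ge2\bar P_B$, so the condition on $\epsilon$ implies $\delta Q\le\bar P_B/2\pi$. Since $\ddot P_B(0)=2\lambda^2v^2$, differentiating twice gives

$$\sigma_G^2\ge4\lambda^2v^2/Q.\tag{10}$$

Next define the smoothed probability $P_B^T=\int dt\,e^{-|t|/T}P_B(t)/2T$. An interval of length $l$ has weight at most $\delta(l/\epsilon+1)$. Decomposing a Lorentzian into its level sets, we therefore find

$$\bar P_B-P_B^T\le\frac Q2\sum_{j,k}\frac{p_{jk}}{1+G^2T^2}\le\frac{Q\delta}{2}\Big(\frac{\pi}{\epsilon T}+1\Big)\le\frac{\pi aQ^{3/2}}{4\lambda vT}+\frac{\bar P_B}{4\pi}.\tag{11}$$

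Choose $T=\mu p/(4\pi g^2\lambda^2)$ and $\mathcal E=\{B:P_B^T\ge p/2\}$. By Eq. (6), $\int dB\,P_B^T\le2\pi g^2\lambda^2T$, so $|\mathcal E|\le\mu$.

Outside $\mathcal E$, Eq. (11) requires

$$\frac{\pi aQ^{3/2}}{4\lambda vT}\ge\Big(\frac12-\frac1{4\pi}\Big)p\ge\frac p4.$$

This is the first inequality in Eq. (9). The second follows from $Q\ge2p$.

Eq. (9) is our second main result. It gives the $1/\lambda$ divergence of Ref. [4] without assuming FGR or exponential decay, uniformly in the bath size and temperature.

It also identifies $a$ as the diverging parameter whenever $Q$ is bounded. At infinite temperature we have $\rho=(A+\frac12)/d_b$, so $Q\le2\,{\rm Tr}A^2/d_b=1$. In that case $a$ itself is at least of order $1/\lambda$, as conjectured in Ref. [4].

Equivalently, the fields at which the spin relaxes and the GPB is informative with a bounded numerator have measure $O(\lambda)$. This order cannot be improved. If $H_\uparrow=H_\downarrow=0$, then at $B=\lambda b$ the Hamiltonian is $\lambda$ times a fixed operator, and $a$, $Q$, $\delta$ and $\bar P_B$ depend only on $b$ and $\epsilon/\lambda$.

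## IV. Scaling of $\lambda_{\rm crit}$ without eigenstate thermalization

Eq. (6) becomes empty at very long times. We now bound the infinite time average itself.

**Claim.** *At infinite temperature,*

$$\boxed{\int dB\,\bar P_B\le\pi\lambda v\sqrt{d_b}.}\tag{12}$$

*More generally, let $\rho_b$ be the microcanonical state on the $d$ levels of $H_{\rm bath}$ in an interval $J$. Let $I$ be a bounded interval of fields and $\ell\ge\lambda g$. If $n$ levels of $H_{\rm bath}$ lie within distance $3\ell$ of $J+I$, then*

$$\boxed{\frac1{|I|}\int_IdB\,\bar P_B\le\frac{\pi g\lambda n}{|I|\sqrt d}+\frac{2g^2\lambda^2}{\ell^2}.}\tag{13}$$

The proof exchanges field and energy as integration variables, in the spirit of Wegner's spectral averaging [18].

By Rellich's theorem [19], $H$ has eigenvalues $E_\alpha(B)$ and orthonormal eigenvectors $|\alpha\rangle$ that are analytic in real $B$. Let $\pi_\uparrow$ be the spin-up projector. Differentiating the eigenvalue equation gives

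$$\langle\beta|\pi_\uparrow|\alpha\rangle=x_\alpha\delta_{\alpha\beta}\quad\text{whenever }E_\alpha=E_\beta,\qquad x_\alpha=\frac{dE_\alpha}{dB}.\tag{14}$$

Thus $\bar P_B=\sum_\alpha\rho_{\alpha\alpha}(1-x_\alpha)$, even in the presence of degeneracies.

Branches with $x_\alpha\equiv0$ have $\rho_{\alpha\alpha}=0$ and may be dropped. All other branches are strictly increasing. After discarding countably many fields, we may assume $x_\alpha>0$ and $E_\alpha\notin{\rm spec}\,H_\downarrow$.

Write the spin-up component of $|\alpha\rangle$ as $\sqrt{x_\alpha}\,u_\alpha$, with $\|u_\alpha\|=1$. The spin-down component is then $\lambda\sqrt{x_\alpha}(E_\alpha-H_\downarrow)^{-1}Wu_\alpha$. Define

$$K(E)=\lambda^2W^\dagger(E-H_\downarrow)^{-2}W,\qquad q_\alpha=\langle u_\alpha|\rho_b|u_\alpha\rangle,\qquad f(y)=\frac y{1+y}.$$

Normalization of $|\alpha\rangle$ gives $1-x_\alpha=f(\langle u_\alpha|K(E_\alpha)|u_\alpha\rangle)$. Hence

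$$\bar P_B=\sum_\alpha x_\alpha q_\alpha\,f\big(\langle u_\alpha|K(E_\alpha)|u_\alpha\rangle\big).\tag{15}$$

The factor $x_\alpha$ is exactly the Jacobian for passing from $B$ to $E=E_\alpha(B)$.

At fixed $E$, the vectors $u_\alpha$ of the branches that pass through $E$ are orthonormal. Indeed, the spin-up equation reads

$$\big[E-H_\uparrow-\lambda^2W^\dagger(E-H_\downarrow)^{-1}W\big]u_\alpha=B\,u_\alpha.$$

The matrix on the left is Hermitian, so vectors belonging to different fields are orthogonal. For equal fields, orthogonality follows from Eq. (14). In particular, $\sum_\alpha q_\alpha\le1$ at fixed $E$.

Let $c_k$ and $|k\rangle$ be the eigenvalues and eigenvectors of $H_\downarrow$. For a set $\mathcal K$ of these levels, let $K_{\mathcal K}$ be their contribution to $K$. The function $f$ is increasing, concave and subadditive, with $f(0)=0$ and $\int dE\,f(c^2/E^2)=\pi|c|$. Jensen's inequality and $q_\alpha\le\|\rho_b\|$ therefore give

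$$\begin{aligned}\int dB\sum_\alpha x_\alpha q_\alpha f\big(\langle u_\alpha|K_{\mathcal K}|u_\alpha\rangle\big)&\le\int dE\,f\Big(\sum_{k\in\mathcal K}\frac{\lambda^2\|\rho_b\|\,\|W^\dagger|k\rangle\|^2}{(E-c_k)^2}\Big)\\&\le\pi\lambda\|\rho_b\|^{1/2}\sum_{k\in\mathcal K}\|W^\dagger|k\rangle\|.\end{aligned}\tag{16}$$

Taking all levels and applying the Cauchy–Schwarz inequality proves Eq. (12).

For Eq. (13), let $B\in I$. A bath eigenstate $|j\rangle$ with energy $e_j\in J$ satisfies $\|(H-e_j-B)|{\uparrow},j\rangle\|\le\lambda g$. By Chebyshev's inequality, the terms of Eq. (15) with $E_\alpha$ farther than $\ell$ from $J+I$ contribute at most $\lambda^2g^2/\ell^2$.

For the remaining terms, let $\mathcal K$ contain the levels $c_k$ within $2\ell$ of $J+I$. Since $\|H_\downarrow-H_{\rm bath}\|\le\ell$, Weyl's inequality gives $|\mathcal K|\le n$. Moreover, $\|K-K_{\mathcal K}\|\le\lambda^2g^2/\ell^2$ at these energies. Using $f(y+y')\le f(y)+y'$ and Eq. (16) with $\|\rho_b\|=1/d$ proves Eq. (13).

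For windows of fixed width, $n$ and $d$ are both of the order of the density of states $\Omega$. Hence, if $\lambda\ll\Omega^{-1/2}$, the spin stays polarized at most times for most fields in $I$. In this sense

$$\lambda_{\rm crit}\gtrsim\Omega^{-1/2}$$

for every bath, whether chaotic, integrable or localized. This is our third main result.

The constant in Eq. (12) is optimal for every $d_b$. To see this, take a nondegenerate $H_{\rm bath}$ with $|W_{kj}|=v/\sqrt{d_b}$ in its eigenbasis. As $\lambda\to0$, degenerate perturbation theory shows that each crossing of $|{\uparrow},j\rangle$ with $|{\downarrow},k\rangle$ adds to $\bar P_B$ a Lorentzian peak of area $\pi\lambda|W_{kj}|/d_b$, to leading order. These areas sum to $\pi\lambda v\sqrt{d_b}$.

Such resonance counting is the basis of Ref. [9]. Eq. (12) shows that its maximal value remains a bound when the resonances overlap. For Wigner matrix blocks, delocalization does set in at the same scale, up to arbitrarily small powers of $d_b$ [11].

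## V. Upper bound on equilibration times and exponential decay

A bath need not relax the spin at all, so a converse requires assumptions. Ours involve only the evolution without spin flips. We now fix $B$ and take $\rho_b=1/d_b$.

Let $H_0$ be the block-diagonal part of Eq. (1), and put $V=H-H_0$ and $V(t)=e^{iH_0t}Ve^{-iH_0t}$. Define

$$U(t)=e^{iH_0t}e^{-iHt},\qquad X(t)=\int_0^t\!ds\,V(s),\qquad Y(t)=\int_0^t\!ds\,V(s)X(s).$$

We use the normalized trace ${\rm tr}={\rm Tr}/2d_b$, the norms $\|Z\|_q=({\rm tr}|Z|^q)^{1/q}$, and $\sigma=2S^z$. Then

$$C(t):=1-2P_B(t)={\rm tr}\,\sigma U^\dagger\sigma U,\qquad P_B^{\rm GR}=\|X\|_2^2,\qquad X^2=Y+Y^\dagger.$$

The key estimate, proved in App. A, is the following. *If $q\ge2$ and $\|Y(s)\|_q\le\gamma s$ for $0\le s\le t$, then $\Delta=U-1+iX+Y$ satisfies*

$$\|\Delta(t)\|_{2q/3}\le31(\gamma t)^{3/2}.\tag{17}$$

For $q=2$, the hypothesis concerns a single four-point function. It already gives

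$$-88(\gamma t)^2\le P_B(t)-P_B^{\rm GR}(t)\le62(\gamma t)^{3/2}.\tag{18}$$

Indeed, $P_B$ is the squared 2-norm of the off-diagonal part of $U$, which is $-iX$ plus the off-diagonal part of $\Delta$. Thus

$$\|X\|_2^2-2\|X\|_4\|\Delta\|_{4/3}\le P_B\le\|U-1\|_2^2=\|X\|_2^2-2\,{\rm Re\,tr}\,\Delta,$$

and $\|X\|_4^2\le2\gamma t$. If $\gamma$ is of order $\lambda^2$, Eq. (18) establishes FGR up to a fixed fraction of the time $\lambda^{-2}$, independently of the bath size.

For complete relaxation, consider a family of models with $\lambda\to0$, in which the bath may grow. Divide time into intervals of length $h/\lambda^2$. Let $X_n$ and $Y_n$ be $X(h/\lambda^2)$ and $Y(h/\lambda^2)$, translated by $H_0$ to the $n$th interval. Let $\mathbb E\Psi={\rm tr}\,\Psi+\sigma\,{\rm tr}\,\sigma\Psi$. We assume that there are $\kappa,\Gamma,h_0>0$ such that, for all $0<h\le h_0$:

i. *Bounded fluctuations:* $\|Y_1\|_3\le\kappa h$ for all $\lambda$.

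ii. *Existence of a rate:* $P_B^{\rm GR}(h/\lambda^2)\to\Gamma h$.

iii. *Decorrelation from the past:* ${\rm tr}\,\Xi(\Psi-\mathbb E\Psi)\to0$ for every $n$. Here $\Xi$ is any fixed product of factors $\sigma,X_j,Y_j,Y_j^\dagger$ with $j<n$, and $\Psi$ is any product of at most two factors $X_n,Y_n,Y_n^\dagger$.

No Gaussianity is required. In contrast to Refs. [6, 7], there is also no condition on how correlations grow with their order. App. C gives a sufficient criterion and an example.

**Claim.** *Under these assumptions, for every $\theta>0$,*

$$\boxed{C(\theta/\lambda^2)\to e^{-2\Gamma\theta},\qquad\limsup_{\lambda\to0}\ \sup_{T\ge\theta/\lambda^2}\overline D_T\le\frac{1}{1+4\Gamma\theta}.}\tag{19}$$

The first statement is proved in App. B. The second follows by positivity, as in Refs. [12, 13].

Both $C$ and $C^2$ are Fourier transforms of symmetric probability measures. If $\nu$ is the measure of $C^2$, then

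$$\frac1T\int_0^T\!dt\,C^2\le\frac eT\int_0^\infty\!dt\,e^{-t/T}C^2=e\int\frac{d\nu(G)}{1+G^2T^2}.$$

The last integral decreases with $T$. At $T=\theta/\lambda^2$ it tends to $1/(1+4\Gamma\theta)$ by dominated convergence. It also bounds $\nu(\{0\})\ge\bar C^2$, where $\bar C$ is the time average of $C$. Since $\theta$ is arbitrary, $\bar C\to0$. With $D=(C-\bar C)^2/4$ and $e<4$, the claim follows.

Eq. (19) is our last main result. It bounds the equilibration time by a multiple of $1/(\Gamma\lambda^2)$ and remains valid for all later $T$, although every bath in the family is finite.

It also determines $a$. Here $p_{jk}$ is the spectral measure of $C$, normalized after removing its atom at zero. Hence $Q=1-\bar C\to1$, and Eq. (10) is an equality. By Lévy's continuity theorem, the distribution of $G/\lambda^2$ converges to a Lorentzian of half-width $2\Gamma$. For $\epsilon=\epsilon_0\lambda^2$ this gives $\delta\to(2/\pi)\arctan(\epsilon_0/4\Gamma)$. Letting first $\lambda\to0$ and then $\epsilon_0\to0$, we find

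$$a\simeq\frac{v}{\pi\Gamma\lambda}.\tag{20}$$

The power of $\lambda$ in Eq. (9) is therefore optimal.

## VI. Summary and conclusion

The failure of the estimate $a\sim1$ at weak coupling does not depend on the validity of FGR. For every bath and most fields, a spin that relaxes cannot do so before a time of order $\lambda^{-2}$, and the numerator of the GPB is at least of order $1/\lambda$. Likewise, the lower bound $\lambda_{\rm crit}\gtrsim\Omega^{-1/2}$ does not depend on the ETH.

These statements apply to the Heisenberg baths of Ref. [4], but they cannot single out one prescribed field. The matching upper bound is conditional and is restricted to infinite temperature. Whether those Heisenberg baths satisfy its assumptions remains open.

## Appendix

### A. Remainder of the Dyson series

We prove Eq. (17) by the dyadic argument of rough path theory [20]. Such methods have been used for classical homogenization [21] and for the quantum Lorentz gas [22]. Here we compare $U$ with a unitary approximant, so that errors add in Schatten norms.

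Fix $s\le t$ and put $y=\gamma s$. Write $Y=X^2/2+iZ$ with $Z$ Hermitian. Then $\|Z\|_q\le y$ and $\|X\|_{2q}\le\sqrt{2y}$. Define $\tilde U=e^{-iX}e^{-iZ}$ and the remainders

$$\begin{aligned}r_1&=\tilde U-1=(e^{-iX}-1)+e^{-iX}(e^{-iZ}-1),\\ r_2&=r_1+iX=(e^{-iX}-1+iX)+e^{-iX}(e^{-iZ}-1),\\ r_3&=r_2+Y=(e^{-iX}-1+iX+\tfrac12X^2)+(e^{-iZ}-1+iZ)+(e^{-iX}-1)(e^{-iZ}-1).\end{aligned}$$

We use Taylor's bounds together with $|e^{-iz}-1|\le\sqrt{2|z|}$ and $|e^{-iz}-1+iz|\le|z|^{3/2}$ for real $z$. Hölder's inequality then gives

$$\|r_1\|_{2q}\le2\sqrt{2y},\qquad\|r_2\|_q\le2y,\qquad\|r_3\|_{2q/3}\le3y^{3/2}.$$

Now let $2s\le t$. A prime denotes the translation $e^{iH_0s}(\cdot)e^{-iH_0s}$, which preserves all norms. We have

$$U(2s)=U'U,\qquad X(2s)=X+X',\qquad Y(2s)=Y+Y'+X'X.$$

Consequently,

$$\tilde U'\tilde U-\tilde U(2s)=r_3+r_3'-r_3(2s)-iX'r_2+r_2'r_1.$$

The $2q/3$-norm of the right side is at most $(6+12\sqrt2)y^{3/2}\le23y^{3/2}$. By unitarity, $\varphi(s)=\|U(s)-\tilde U(s)\|_{2q/3}$ therefore obeys

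$$\varphi(2s)\le2\varphi(s)+23(\gamma s)^{3/2}.$$

For each fixed model, $\varphi(s)=O(s^3)$ as $s\to0$. Iterating down to zero gives

$$\varphi(t)\le23(\gamma t)^{3/2}\sum_{j\ge1}2^{-1-j/2}\le28(\gamma t)^{3/2}.$$

Since $\Delta=U-\tilde U+r_3$, Eq. (17) follows.

### B. Exponential decay

Fix $\theta$ and a large integer $m$, and let $h=\theta/m$. Below, $o(1)$ refers to $\lambda\to0$ at fixed $m$. The constants in $O(\cdot)$ depend only on $\kappa$, $\Gamma$ and $\theta$.

Put $F_n=1-iX_n-Y_n$ and $\Phi_n=F_n\cdots F_1$. The operator $\sigma$ anticommutes with $X_n$ and commutes with $Y_n$. Omitting the index $n$, we thus have

$$\begin{aligned}F^\dagger F&=1+i(Y^\dagger X-XY)+Y^\dagger Y,\\ F^\dagger\sigma F&=\sigma\big[1-2iX-2X^2+i(XY+Y^\dagger X)+Y^\dagger Y\big].\end{aligned}$$

The map $\mathbb E$ annihilates the off-diagonal operators $X$, $XY$ and $Y^\dagger X$. By ii, $\mathbb E(X^2)=\Gamma h+o(1)$. By i, $\|\mathbb E(Y^\dagger Y)\|\le2\kappa^2h^2$.

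Let $N_n=\|\Phi_n\|_2^2$ and $c_n={\rm tr}\,\sigma\Phi_n^\dagger\sigma\Phi_n$, with $N_0=c_0=1$. Cyclicity of the trace and assumption iii give

$$\begin{aligned}N_n&\le(1+2\kappa^2h^2)N_{n-1}+o(1),\\ |c_n-(1-2\Gamma h)c_{n-1}|&\le2\kappa^2h^2N_{n-1}+o(1).\end{aligned}$$

Hence $N_n\le1+O(h)+o(1)$ for $n\le m$, and $c_m=e^{-2\Gamma\theta}+O(h)+o(1)$.

It remains to compare $\Phi_m$ with $U=U(\theta/\lambda^2)=U_m\cdots U_1$, where $U_n$ is the propagator on the $n$th interval. Eq. (17) with $q=3$ and $\gamma=\kappa\lambda^2$ gives $\|U_n-F_n\|_2\le31(\kappa h)^{3/2}$. Telescoping yields

$$\|U-\Phi_m\|_1\le\sum_{n=1}^m\|U_n-F_n\|_2\,\|\Phi_{n-1}\|_2=O(h^{1/2})+o(1).$$

Unitarity of $U$ upgrades this to the 2-norm:

$$\|U-\Phi_m\|_2^2=N_m-1+2\,{\rm Re\,tr}\,U^\dagger(U-\Phi_m)\le O(h^{1/2})+o(1).$$

Therefore

$$|C(\theta/\lambda^2)-c_m|\le(1+\sqrt{N_m})\,\|U-\Phi_m\|_2\le O(h^{1/4})+o(1).$$

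Letting $\lambda\to0$ and then $m\to\infty$ proves the first statement of Eq. (19).

### C. Baths that satisfy the assumptions

Let $H_\uparrow=H_\downarrow$ and ${\rm Tr}\,W=0$. Suppose that, for times up to $\lambda^{-3}$, each cumulant of order $k\ge2$ of the operators $W(t)$ and $W(t)^\dagger$, in any ordering, is bounded by a $\lambda$-independent integrable function of the $k-1$ time differences. The bounds may grow arbitrarily with $k$. Suppose also that ${\rm Tr}\,W(s)^\dagger W/d_b$ converges to a function whose Fourier transform at $B$ is $\Gamma>0$.

Assumption ii then follows by dominated convergence.

For the other two, expand moments into cumulants. A cumulant of order $k$, integrated over a time $s$, contributes $O(\lambda^ks)$. An eighth moment contains at most four cumulants, so $\|Y(s)\|_4^4=O(\lambda^8s^4)$ for $s\ge1$. Together with $\|Y(s)\|\le\lambda^2g^2s^2/2$ for $s\le1$, this gives i.

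At $s\sim\lambda^{-2}$, all cumulants with $k\ge3$ contribute $o(1)$, and so do pairs that connect different intervals. Only pairs within one interval survive. Hence odd moments vanish in the limit, and the moments of the $n$th interval factor from those of the past. This gives iii.

A non-Gaussian example is $W=S_1^z$ at the end of an open XX chain, whose length grows sufficiently fast as $\lambda\to0$. By the Jordan–Wigner transformation and Wick's theorem, its cumulants are sums of closed loops of a propagator proportional to $J_1(t)/t=O(|t|^{-3/2})$. They are therefore integrable. For unit exchange, the spectral function is the convolution of two semicircles, so $\Gamma>0$ for $|B|<2$.
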